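\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rd}{\mathsf{RD}}
\newcommand{\setof}[1]{\left\{#1\right\}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On $\varepsilon$ Approximations of Well Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

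\begin{abstract}
Many patterns are solution sets of several equations whose data are known only up to an error. The well groups of a map $f\colon X\to\R^n$ consist of the homology classes that the solution set keeps under every perturbation of a given size. For $n=1$ they can be read from a persistence diagram, but no general method for computing them was known. We prove that over a finite field they are computable in every degree $k\ge2$, for every finite complex $X$, every $n$ and every polyhedral target, and that in degree one they are not computable. This leads to arbitrarily good approximations for continuous maps. For zero sets we give a formula that is exact when $\dim X\le n+2k-2$, and show that in high dimensions the problem is NP-complete.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

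A topological description of a measured pattern is useful only if one can tell which of its features survive the measurement error. For patterns given by a real valued function, persistent homology provides this information, and it can be computed rigorously. Jaquette and Kram\'ar \cite{JK} construct an $\varepsilon$ approximation of the persistence diagram from verified cellular approximations of the sub-level sets. D{\l}otko and Wanner \cite{DW} obtain one by approximating the function itself.

Other patterns are not given by a single function. Vortex lines are the zeros of a complex order parameter, stagnation sets are the zeros of a velocity field, and feasible regions are cut out by several equations and inequalities. Each of them has the form $Z(f)=f^{-1}(T)$ for a map $f\colon X\to\R^n$ and a set $T\subset\R^n$. Edelsbrunner, Morozov and Patel \cite{EMP} introduced well groups to describe the robust homology of such sets.

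Throughout the paper $X$ is a finite simplicial complex of dimension $N$. The \emph{target} $T$ is a finite union of closed rational convex polyhedra, with $\emptyset\ne T\neq\R^n$. We use the maximum norm on $\R^n$, and \v Cech homology with coefficients in a field $\F$. A continuous map $g$ is an \emph{$r$-perturbation} of $f$ if $\|g-f\|_\infty\le r$. Its solution set $Z(g)$ lies in
\[
X_r=\setof{x\in X:\dist(f(x),T)\le r},
\]
and we write $j_g\colon H_k(Z(g))\to H_k(X_r)$ for the map induced by inclusion.

\begin{definition}\label{def:well}
The $k$-th \emph{well group} and the $k$-th \emph{robust Betti number} of $f$ at radius $r$ are
\[
U_k(f,r)=\bigcap_g\im j_g,\qquad \beta_k(f,r)=\min_g\rank j_g,
\]
where $g$ ranges over the $r$-perturbations of $f$.
\end{definition}

The definition quantifies over an infinite dimensional family of maps, and the main obstacle to using it has been the lack of an algorithm. For $n=1$ the well groups of level and interlevel sets are determined by extended persistence \cite{BEMP}. The other known results concern zero sets, that is $T=\setof0$. For $N=n$ the well groups are given by degrees \cite{CPS}. Franek and Kr\v c\'al showed that the vanishing of $U_0$ is decidable for $N\le2n-3$ and undecidable in general \cite{FK1}. They also found a computable subgroup of $U_k$, given by a cap product, and proved that it is the whole group for $k=N-n$ when $f$ is smooth and $N<2n-2$ \cite{FK2}. The computability of the well groups of positive degree remained open, and this was one reason for proposing other invariants in their place \cite{FK2,FK3}.

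The result in degree zero suggests that the higher groups are not computable either. Our main result says that from degree two on they always are. Here and below, PL means piecewise linear with rational data.

\begin{theorem}\label{thm:main}
Let $\F$ be a finite field. There is an algorithm that takes a complex $X$, a PL map $f\colon X\to\R^n$, a target $T$, a rational $r\ge0$ and an integer $k\ge2$, and returns $U_k(f,r)$ and $\beta_k(f,r)$. For $k=1$ there is no such algorithm, even if $N=4$, $n=3$ and $T$ is fixed.
\end{theorem}

Together with \cite{FK1}, this shows that over a finite field the well groups of degree $k$ are computable if and only if $k\ge2$.

The proof works with cohomology. A class $c$ vanishes on some $Z(g)$ when $X$ can be covered by two sets, one on which the solutions can be avoided and one on which $c$ is zero. As in Schwarz's work on the genus of a fibration \cite{Sch}, such a cover amounts to a map into a join. One factor of our join is an Eilenberg--MacLane space $K(\F,k-1)$. For $k\ge2$ this factor makes all homotopy groups of the join finite, and the search for $g$ becomes finite.

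To treat continuous maps we need a stable summary. The well diagram of \cite{EMP} lists the radii at which $\dim U_k(f,r)$ drops, which presupposes that this dimension never increases. In Section~\ref{sec:example} we show that, with Definition~\ref{def:well}, it can increase. The number $\beta_k(f,r)\ge\dim U_k(f,r)$ cannot. We therefore define the \emph{robustness diagram} $\rd_k(f)$ to be the sequence
\[
\rho_i(f)=\sup\setof{r>0:\beta_k(f,r)\ge i},\qquad i=1,2,\dots,
\]
where $\sup\emptyset=0$. The bottleneck distance between two such sequences is $d_B(\rho,\rho')=\sup_i|\rho_i-\rho'_i|$.

\begin{corollary}\label{cor:approx}
Let $\F$ be finite and $k\ge2$. Suppose that $f\colon X\to\R^n$ is continuous and that PL approximations of $f$ with any prescribed uniform error can be computed. Then for every rational $\varepsilon>0$ one can compute a diagram $\rd'$ with $d_B(\rd_k(f),\rd')\le\varepsilon$.
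\end{corollary}

The well groups themselves are approximated in the sense of interleaving; see \eqref{eq:interleave}.

For zero sets we can say much more about the cost of the computation. Let $T=\setof0$, $r>0$ and $A_r=\setof{|f|=r}$. The map $f$ sends $(X_r,A_r)$ to the cube $[-r,r]^n$ and its boundary. Let $\phi\in H^n(X_r,A_r;\Z)$ be the pullback of the orientation class. In roughly the upper half of the degrees, the subgroup of Franek and Kr\v c\'al is the entire well group, with no smoothness assumption.

\begin{theorem}\label{thm:cap}
Let $T=\setof0$, let $f$ be PL and let $\F$ be any field. If $k\ge2$ and $N\le n+2k-2$, then
\[
U_k(f,r)=\phi\frown H_{n+k}(X_r,A_r),
\]
and this group equals $\im j_g$ for a single $r$-perturbation $g$. In particular $\beta_k(f,r)=\dim U_k(f,r)$.
\end{theorem}

In this range the computation is linear algebra. The next theorem shows that nothing similar can be expected in general.

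\begin{theorem}\label{thm:hard}
Let $T=\setof0$. Fix $n\ge2$, $k$, $N$ and $\F$, and consider the problem of deciding whether $U_k(f,1)=0$ for a PL map $f$ on a complex of dimension at most $N$.
\begin{enumerate}
\item If $\F$ is finite, $k\ge2$ and $N\ge2n+2k-1$, it is NP-complete.
\item If $\F=\Q$, $k=1$, $n$ is even and $N\ge2n$, it is undecidable.
\item Hilbert's tenth problem over $\Q$ reduces to it if $\F$ is finite, $k=1$, $n$ is even and $N\ge2n$. The same holds if $\F=\Q$, $k\ge2$, $n+k$ is odd and $N\ge2n+2k-2$.
\end{enumerate}
The lower bounds also apply to approximating $\rd_k(f)$ with error less than $1/2$.
\end{theorem}

The encoding of equations by Whitehead products in this proof comes from \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKMVW}. Below dimension $2n$, the first well group of a zero set over a finite field is computable (Proposition~\ref{prop:one}). We do not treat integer coefficients.

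Section~\ref{sec:background} fixes notation and states the results that we quote. In Section~\ref{sec:join} we translate the existence of a perturbation into the existence of a map into a join, and in Section~\ref{sec:algorithm} we decide the latter question. Zero sets and Theorem~\ref{thm:cap} are the subject of Section~\ref{sec:zero}. The lower bounds are proved in Section~\ref{sec:hard}. The final section contains the error estimates and the example of a growing well group.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We refer to \cite{RS} for PL topology, to \cite{May} for simplicial sets and to \cite{Wh} for homotopy theory. Simplices are closed unless we say otherwise.

Until Section~\ref{sec:application} the map $f$ is PL, so $X_r$ is a subpolyhedron of $X$. The subspaces $\im j_g$ commute with extension of scalars, so we assume that $\F$ is $\F_p$ or $\Q$. Put $B=[-r,r]^n$. An $r$-perturbation has the form $f+u$ with $u\colon X\to B$. By the Tietze theorem every map from a closed subset of $X$ to $B$ extends to $X$. Hence replacing $X$ by $X_r$ does not change the family of solution sets. We make this replacement through the end of Section~\ref{sec:zero}.

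\begin{definition}
Let $G$ be a countable abelian group and $k\ge1$. A class $c\in H^k(X;G)$ is \emph{removable} if it restricts to zero on $Z(g)$ for some $r$-perturbation $g$.
\end{definition}

Over a field, the \v Cech homology of a compact space is the dual of its \v Cech cohomology. So $\im j_g$ is the annihilator of the classes that vanish on $Z(g)$, and
\begin{equation}\label{eq:dual}
\begin{aligned}
U_k(f,r)&=\setof{\alpha:\langle c,\alpha\rangle=0\text{ for every removable }c\in H^k(X;\F)},\\
\beta_k(f,r)&=\dim H^k(X;\F)-d.
\end{aligned}
\end{equation}
Here $d$ is the largest number of linearly independent classes $c_1,\dots,c_d$ for which $(c_1,\dots,c_d)\in H^k(X;\F^d)$ is removable.

By continuity of \v Cech cohomology, a class that vanishes on $Z(g)$ vanishes on a polyhedral neighborhood $W$ of $Z(g)$. Every map close enough to $g$ has its solution set in $W$. Therefore \eqref{eq:dual} does not change if only PL perturbations are allowed.

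We now attach a bundle to a class $c\in H^k(X;G)$. Order the vertices of $X$ and represent $c$ by a simplicial cocycle $\zeta$. Consider the simplicial set whose $j$-simplices are the pairs $(\omega,b)$, where $\omega\colon\Delta^j\to X$ is an order preserving simplicial map and $b\in C^{k-1}(\Delta^j;G)$ satisfies $\delta b=\omega^*\zeta$. Its realization $q\colon P\to X$ is the principal bundle classified by $c$. The structure group $K$ is a topological abelian group of type $K(G,k-1)$; see \cite[\S23]{May}. For $k=1$ it is a covering with group $G$. We use three properties.
\begin{enumerate}
\item[(P1)] $q^*c=0$.
\item[(P2)] If $c$ vanishes on a subpolyhedron $W$, then $q$ has a section over $W$.
\item[(P3)] For each simplex $\sigma$ of $X$, the space $P_\sigma=q^{-1}(\sigma)$ is homotopy equivalent to $K$.
\end{enumerate}
If $G$ is finite, the simplicial set has finitely many simplices in each dimension.

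Points of a join $C*P$ are written $(1-t)a+tb$ with $a\in C$, $b\in P$ and $t\in[0,1]$. We put $\emptyset*P=P$. If $C\ne\emptyset$, then $C*P\simeq\Sigma(C\wedge P)$.

Finally, let $Y$ be a finite simply connected complex. The group $\pi_j(Y)$ is computable for every $j$ \cite{Br}. It is also decidable whether two simplicial maps from a finite complex to $Y$ are homotopic \cite{FV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology of solution sets}\label{sec:join}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we characterize the removable classes. The solution set of $f+u$ consists of the points at which the graph of $u$ meets the compact polyhedron
\[
\Omega=\setof{(x,y)\in X\times B: f(x)+y\in T}.
\]
Choose a triangulation $\cT$ of $X\times B$ and a subdivision of $X$ such that $\Omega$ is a subcomplex and the projection $\pi\colon\cT\to X$ is simplicial. After compatible derived subdivisions of both, $\Omega$ is a full subcomplex. These constructions require only rational linear algebra \cite[Chapters 2 and 3]{RS}. We build $P$ on the resulting subdivision of $X$.

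Let $C$ be the union of the simplices of $\cT$ that miss $\Omega$. Deleting the barycentric coordinates of the vertices of $\Omega$ and normalizing the others defines a retraction $\varrho\colon(X\times B)\setminus\Omega\to C$. It keeps each point in every simplex that contains it. For a simplex $\sigma$ of $X$ put
\[
C_\sigma=C\cap\pi^{-1}(\sigma),\qquad E_\sigma=C_\sigma*P_\sigma\subseteq E=C*P.
\]
A map from a subcomplex of $X$ to $E$ is \emph{carried} if it sends each simplex $\sigma$ into $E_\sigma$. A homotopy is carried if it consists of carried maps.

\begin{theorem}\label{thm:join}
The class $c$ is removable if and only if there is a carried map $h\colon X\to E$.
\end{theorem}

\begin{proof}
Suppose that $c$ vanishes on $Z=Z(f+u)$. Then it vanishes on a polyhedral neighborhood $W$ of $Z$, and (P2) gives a section $b\colon W\to P$. On $X\setminus Z$ define $a(x)=\varrho(x,u(x))$. If $x\in\sigma$, then $a(x)\in C_\sigma$, because $\pi^{-1}(\sigma)$ is a subcomplex. Choose $t\colon X\to[0,1]$ equal to $1$ near $Z$ and supported in the interior of $W$. Then $h=(1-t)a+tb$ is a carried map.

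Conversely, let $h=(1-t)a+tb$ be carried. The map $a$ is defined on the compact set $X'=\setof{t\le1/2}$, and $b$ is defined on $X''=\setof{t\ge1/2}$. For $x\in X''$ the point $qb(x)$ lies in every simplex containing $x$. Hence $qb$ is linearly homotopic to the inclusion, and $c|_{X''}=b^*q^*c=0$ by (P1). It remains to find a perturbation with no solutions in $X'$. We do this by turning $a$ into the graph of a function.

Write $a=(a_1,a_2)\in X\times B$. The point $a_1(x)$ lies in the smallest simplex containing $x$. For small $\lambda>0$ the map
\[
a'(x)=\bigl((1-\lambda)a_1(x)+\lambda x,\ a_2(x)\bigr),\qquad x\in X',
\]
still misses $\Omega$, by compactness. Moreover $\pi a'(x)$ lies in the same open simplex as $x$. We denote barycentric coordinates by subscripts. For a vertex $w$ of $\cT$ with $\pi(w)=v$, set
\[
a''(x)_w=\frac{a'(x)_w}{(\pi a'(x))_v}\,x_v\quad\text{if }x_v>0,\qquad a''(x)_w=0\quad\text{if }x_v=0.
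\]
Since $(\pi a'(x))_v=\sum_{\pi(w)=v}a'(x)_w$, we have
\[
0\le a''(x)_w\le x_v,\qquad \sum_{\pi(w)=v}a''(x)_w=x_v.
\]
The first relation shows that $a''$ is continuous. The points $a''(x)$ and $a'(x)$ have the same nonzero coordinates, so they lie in the same open simplex of $\cT$. Thus $a''(x)\notin\Omega$. The second relation says that $\pi a''(x)=x$, so $a''(x)=(x,u(x))$ for a continuous $u\colon X'\to B$. Extend $u$ to a map $X\to B$. Then $Z(f+u)\subseteq X''$, and $c$ vanishes on this set.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithm for computing the well groups}\label{sec:algorithm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have no control over the spaces $C_\sigma$, and extension problems for maps into them can be undecidable. The next lemma shows that the join removes this difficulty.

\begin{lemma}\label{lem:finite}
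If $G$ is finite and $k\ge2$, then each $E_\sigma$ is connected and all of its homotopy groups are finite.
\end{lemma}

\begin{proof}
If $C_\sigma$ is empty, this is (P3). Otherwise $E_\sigma\simeq\Sigma(C_\sigma\wedge K)$. Since $K$ is connected, so is $C_\sigma\wedge K$, and $E_\sigma$ is simply connected. The reduced integral homology groups of $K$ are finite. By the K\"unneth formula the same holds for $E_\sigma$. A simply connected space with finite reduced homology groups has finite homotopy groups \cite{Se}.
\end{proof}

\begin{lemma}\label{lem:search}
Let $E'$ be a finite simplicial complex with subcomplexes $E'_\sigma$, indexed by the simplices of $X$, such that $E'_{\sigma'}\subseteq E'_\sigma$ whenever $\sigma'\subseteq\sigma$. Suppose that each $E'_\sigma$ is connected and that $\pi_j(E'_\sigma)$ is finite for $1\le j\le N$. Then one can decide whether a carried map $X\to E'$ exists.
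\end{lemma}

\begin{proof}
Since $\pi_1(E'_\sigma)$ is finite, coset enumeration produces its multiplication table and the universal cover, which is a finite complex. Apply the two algorithms quoted in Section~\ref{sec:background} to this cover. For $1\le j\le N$ we obtain the order of $\pi_j(E'_\sigma)$ and a test for equality of two classes given by PL maps. By enumerating PL maps of spheres we then find a representative of every class.

List the simplices $\sigma_1,\sigma_2,\dots$ of $X$ in order of increasing dimension, and let $X^{(i)}$ be the union of the first $i$ of them. We construct finite lists $\cL_i$ of carried PL maps on $X^{(i)}$, such that every carried map on $X^{(i)}$ is joined to a member of $\cL_i$ by a carried homotopy. The list $\cL_0$ consists of the empty map.

Let $\sigma=\sigma_i$ have dimension $j$. If $j=0$, extend each member of $\cL_{i-1}$ by choosing a vertex of $E'_\sigma$. If $j>0$, test for each $h\in\cL_{i-1}$ whether $h|_{\partial\sigma}$ is null-homotopic in $E'_\sigma$. If it is, find a PL extension over $\sigma$ by enumeration. Add to this extension, at an interior point of $\sigma$, a representative of each element of $\pi_j(E'_\sigma)$, and put the results in $\cL_i$. They represent all extensions of $h$ up to homotopy relative to $\partial\sigma$.

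Now take any carried map on $X^{(i)}$. Its restriction to $X^{(i-1)}$ is joined to some $h\in\cL_{i-1}$ by a carried homotopy. This homotopy sends $\partial\sigma$ into $E'_\sigma$, so it extends over $\sigma$ within $E'_\sigma$. It ends in an extension of $h$. Hence $\cL_i$ has the required property, and a carried map on $X$ exists exactly when the last list is nonempty.
\end{proof}

We can now prove the first assertion of Theorem~\ref{thm:main}. The second is proved in Section~\ref{sec:reductions}.

\begin{proof}
By \eqref{eq:dual} it suffices to decide which classes $c\in H^k(X;\F^d)$ are removable, for $d\le\dim H^k(X;\F)$. There are finitely many such classes. Fix one.

The space $E$ is infinite, so we truncate it. Forget the degeneracies of the simplicial set defining $P$, and let $P'$ be the $(N+1)$-skeleton of the resulting $\Delta$-complex. Its second barycentric subdivision is a finite simplicial complex. Let $P'_\sigma$ be the part lying over $\sigma$, and put $E'=C*P'$ and $E'_\sigma=C_\sigma*P'_\sigma$. The natural maps $P'_\sigma\to P_\sigma$ are $(N+1)$-connected, and hence so are the maps $E'_\sigma\to E_\sigma$.

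It follows that a carried map to $E$ lifts to a carried map to $E'$, up to carried homotopy, one simplex at a time. Conversely a carried map to $E'$ gives one to $E$. By Lemma~\ref{lem:finite} the spaces $E'_\sigma$ satisfy the assumptions of Lemma~\ref{lem:search}. That lemma and Theorem~\ref{thm:join} decide whether $c$ is removable.
\end{proof}

\begin{remark}\label{rem:two}
The last two sections did not use the equality $X=X_r$. Applied to $X_s$ for a rational $s\ge r$, the algorithm computes
\[
U_k(f;r,s)=\bigcap_{\|g-f\|_\infty\le r}\im\bigl(H_k(Z(g))\to H_k(X_s)\bigr).
\]
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zero sets}\label{sec:zero}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $T=\setof0$, $r>0$ and $(X,A)=(X_r,A_r)$. We first replace the family $E_\sigma$ by a fiber bundle. Then we apply obstruction theory to it.

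\subsection{A Bundle of Joins}
Let $\cE$ be the quotient of $B\times P$ in which $(y,b)$ and $(y,b')$ are identified if $y\in\partial B$ and $q(b)=q(b')$. We denote its points by $[y,b]$. It contains $\partial B\times X$, and it is a bundle over $X$ with structure group $K$ and fiber
\[
J=\partial B*K\simeq\Sigma^nK.
\]
Over $A$ it has the \emph{boundary section} $x\mapsto(f(x),x)\in\partial B\times X$. The passage between perturbations and extensions in the next proof follows \cite{FK1}.

\begin{lemma}\label{lem:section}
The class $c$ is removable if and only if the boundary section extends over $X$.
\end{lemma}

\begin{proof}
The first coordinate of an extension is a map $e\colon X\to B$ equal to $f$ on $A$. Over $Z(e)$ the second coordinate is a section of $P$, so $c$ vanishes on $Z(e)$. For $0<\lambda<1$ we have
\[
|\lambda e-f|\le(1-\lambda)|f|+\lambda|e-f|.
\]
On the open neighborhood $\setof{|e-f|<r}$ of $A$ the right side is at most $r$. On its complement $\max|f|<r$, so the same bound holds there for small $\lambda$. Thus $\lambda e$ is an $r$-perturbation with zero set $Z(e)$.

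Conversely, let $c$ vanish on $Z(g)$, and let $b$ be a section of $P$ over a polyhedral neighborhood $W$ of $Z(g)$. Moving $g$ slightly toward $f$, we may assume that $\|g-f\|_\infty<r$, with $Z(g)$ still in the interior of $W$. Choose $\chi\colon X\to[0,1]$ equal to $1$ on $A$ and supported where $|f|>\|g-f\|_\infty$. Then $g'=(1-\chi)g+\chi f$ has the same zeros as $g$ and equals $f$ on $A$. Take $0<\mu<r$ so small that $\setof{|g'|\le\mu}\subseteq W$, and put $e=rg'/\max(|g'|,\mu)$. The formulas $[e(x),b(x)]$ on $W$ and $(e(x),x)$ on $\setof{|g'|\ge\mu}$ agree on the overlap. They define the required extension.
\end{proof}

Put $m=n+k-1$ and assume that $m\ge2$. The fiber $J$ is $(m-1)$-connected, and $\pi_m(J)=\widetilde H_{k-1}(K;\Z)$. For $k\ge2$ this group is $G$. For $k=1$ the fiber is a union of copies of $B$, one for each $\gamma\in G$, with common boundary. Then $H_n(J,\partial B;\Z)$ is the group ring $\Z[G]$, whose basis elements we denote by $\tau_\gamma$, and $\pi_n(J)$ is its augmentation ideal.

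The following computation is used for both the upper and the lower bounds. Let $(X,A)=(B,\partial B)\times S^k$, let $f$ be the projection, and let $c\in H^k(S^k;G)=G$. The space $X$ is obtained from
\[
M_0=(\partial B\times S^k)\cup(B\times\setof*)
\]
by attaching the cell $B\times D^k$ along a map $s\colon S^m\to M_0$. Trivialize the pullback of $P$ to $D^k$, and hence that of $\cE$ to this cell. A section over $M_0$, composed with $s$, then defines a class $\xi\in\pi_m(J)$.

\begin{lemma}\label{lem:model}
With suitable orientations, the extensions of the boundary section over $M_0$ give exactly the following classes.
\begin{enumerate}
\item For $k\ge2$, the single class $\xi=c$.
\item For $k=1$, the classes $\xi=(\tau_c-1)\eta$, where $\eta\in\Z[G]$ has augmentation $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
An extension is a map $\psi\colon B\to J$ that is the identity on $\partial B$. Let $\kappa\colon S^{k-1}\to K$ be the clutching map of $P$, which represents $c$. The class $\xi$ is represented by the map that sends $(y,v)$ to $y$ on $\partial B\times D^k$, and to $\kappa(v)\cdot\psi(y)$ on $B\times S^{k-1}$.

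If $k\ge2$, then $\pi_n(J)=0$, so we may take $\psi(y)=[y,0]$. The map is then the join of the identity of $\partial B$ with $\kappa$, and it represents $c$. If $k=1$, let $\eta\in H_n(J,\partial B;\Z)$ be the class of $\psi$. It has augmentation $1$. Every such element occurs, since $\psi$ can be changed by any element of $\pi_n(J)$. The two ends of $B\times D^1$ contribute $\tau_c\eta$ and $-\eta$.
\end{proof}

\subsection{The Cap Product Formula}
We now prove Theorem~\ref{thm:cap}.

\begin{proof}
Let $G=\F^d$ and $c\in H^k(X;G)$. The space $K$ is $(k-2)$-connected. By the Freudenthal theorem, $\pi_i(K)\to\pi_{i+n}(J)$ is onto for $i\le2k-3$. Hence $\pi_j(J)=0$ for $m<j\le n+2k-3$. The obstructions to extending the boundary section lie in $H^{j+1}(X,A;\pi_j(J))$ with $j+1\le N\le n+2k-2$. So only the primary obstruction can be nonzero. Since $K$ is connected, its coefficients are constant, and it lies in $H^{n+k}(X,A;G)$.

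The bundle and its boundary section are pulled back from $(B,\partial B)\times K(G,k)$, by $f$ and the classifying map of $c$. On this pair the primary obstruction lies in
\[
H^{n+k}\bigl((B,\partial B)\times K(G,k);G\bigr)\cong\operatorname{Hom}(G,G).
\]
It is determined by its pullbacks to $(B,\partial B)\times S^k$, and by Lemma~\ref{lem:model} it is the identity up to sign. Therefore the obstruction on $X$ is $\pm\phi\smile c$. By Lemma~\ref{lem:section}, the class $c$ is removable if and only if $\phi\smile c=0$.

Let $V$ be the kernel of $c\mapsto\phi\smile c$ on $H^k(X;\F)$. The case $d=1$ shows that $V$ is the set of removable classes. By \eqref{eq:dual} the well group is the annihilator of $V$, which is $\phi\frown H_{n+k}(X,A)$. Applying the criterion to a basis of $V$, with $d=\dim V$, gives one perturbation on whose zero set all of $V$ vanishes.
\end{proof}

\subsection{Certificates and Degree One}

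\begin{lemma}\label{lem:NP}
For fixed $n$, $N$, $k\ge2$ and $\F=\F_p$, deciding whether $U_k(f,1)=0$ is in NP.
\end{lemma}

\begin{proof}
Let $\cK$ be the standard simplicial model of $K(\F_p,k)$, so that a $k$-cocycle on an ordered complex is a simplicial map to $\cK$. Form the bundle $\cE$ over the realization $|\cK|$, take singular complexes, and pull back along $\cK\to\operatorname{Sing}|\cK|$. The resulting Kan fibration has a fiberwise deformation retraction onto a minimal fibration $\cM\to\cK$ \cite[\S10]{May}. The homotopy groups of the fiber are finite, as in Lemma~\ref{lem:finite}. So $\cM$ has finitely many simplices in each dimension.

Let $\Theta$ be the barycentric subdivision of $\partial B$, with a total order on its vertices. The inclusion of $\partial B\times|\cK|$ in $\cE$ gives a simplicial map $\Theta\times\cK\to\cM$ over $\cK$. In dimensions up to $N$, all these data form a finite table that does not depend on the input.

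Cut each simplex of the input complex by the preimages of the hyperplanes $y_i=\pm1$, $y_i=0$ and $y_i=\pm y_j$, and subdivide barycentrically. This increases the size by a bounded factor. Now $X_1$ and $A_1$ are subcomplexes, and $f$ sends each simplex of $A_1$ into a simplex of $\Theta$. Send each vertex $v$ of $A_1$ to a vertex of the smallest simplex containing $f(v)$. This gives a simplicial map $A_1\to\Theta$ homotopic to $f$. Order the vertices of $X_1$ so that this map preserves order.

By Lemma~\ref{lem:section} and homotopy lifting, a cocycle $X_1\to\cK$ represents a removable class exactly when it has a simplicial lift to $\cM$ that extends the given lift on $A_1$. A certificate for $U_k(f,1)=0$ consists of cocycles representing a basis of $H^k(X_1;\F_p)$, together with such lifts. It can be checked in polynomial time.
\end{proof}

\begin{proposition}\label{prop:one}
If $T=\setof0$, $\F$ is finite, $n\ge2$ and $N\le2n-1$, then $U_1(f,r)$ and $\beta_1(f,r)$ are computable.
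\end{proposition}

\begin{proof}
Let $G=\F^d$. Sections of $\cE$ are $G$-equivariant maps from the finite cover $P$ to the finite $(n-1)$-connected complex $J$. Multiply $J$ by the join of $2n+1$ copies of $G$, and choose any equivariant map from $P$ to this $(2n-1)$-connected factor. This makes the action free and does not affect the extension problem. By \cite{CKV}, the equivariant extension problem for finite complexes with free actions of a finite group is decidable when the target is $l$-connected, $l\ge1$, and the domain has dimension at most $2l+1$. Take $l=n-1$ and use Lemma~\ref{lem:section} and \eqref{eq:dual}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of hard instances}\label{sec:hard}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $n\ge2$, $B=[-1,1]^n$ and $m=n+k-1>k$. We first explain how a complex defines a map. Then we build complexes that encode systems of quadratic equations.

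\subsection{From Complexes to Maps}\label{sec:collar}
Let $\Gamma$ be a wedge of $k$-spheres with base point $*$. Put $A_0=\partial B\times\Gamma$ and $M_0=A_0\cup(B\times\setof*)$, and let $M$ be a finite complex containing $M_0$. Form $X$ by gluing a collar $A_0\times[0,1]$ to $M$ along $A_0\times\setof0$.

Triangulate $\partial B\times[0,1]$ with all vertices at its two ends. Let $\theta$ be the simplexwise linear map with $\theta(y,0)=0$ and $\theta(y,1)=y$. Then $|\theta(y,t)|=t$. Define $f=0$ on $M$ and $f(y,v,t)=\theta(y,t)$ on the collar, and let $T=\setof0$.

For $0<r\le1$, collapsing the collar is a homotopy equivalence $(X_r,A_r)\to(M,A_0)$. On $A_r$ the map $f/r$ is homotopic to the projection onto $\partial B$. By Lemma~\ref{lem:section}, a class $c\in H^k(M;\F)$ is removable at radius $r$ exactly when the section over $A_0$ given by this projection extends over $M$. This condition does not depend on $r\in(0,1]$. For $r>1$, a small nonzero constant is an $r$-perturbation without zeros.

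\subsection{Quadratic Equations}
Let
\begin{equation}\label{eq:system}
Q_\nu(z)=\sum_{i\le j}q^\nu_{ij}z_iz_j=0
\end{equation}
be a finite system of equations with integer coefficients in the unknowns $z_1,\dots,z_b$. We write $\Z_{(p)}$ for the ring of rational numbers with denominator prime to $p$.

\begin{proposition}\label{prop:encode}
Let $\Gamma=S^k$. In each case of the table one can construct $M$ with $H^k(M;\F)=\F$, such that the generator is removable if and only if \eqref{eq:system} has a solution in $R$ with $z_1=1$.
\[
\begin{array}{clccc}
 & \text{assumptions} & \F & R & \dim M\\ \hline
\mathrm{(a)} & k\ge2 & \F_p & \F_p & 2m+1\\
\mathrm{(b)} & k\ge2,\ m\text{ even} & \Q & \Q & 2m\\
\mathrm{(c)} & k=1,\ n\text{ even} & \Q & \Z & 2n\\
\mathrm{(d)} & k=1,\ n\text{ even} & \F_p & \Z_{(p)} & 2n
\end{array}
\]
\end{proposition}

\begin{proof}
In each case we build a complex $Y$ containing a wedge $S^m_1\vee\dots\vee S^m_b$, with all cells other than the base point of dimension at least $m$. Let $\iota_j$ be the inclusion of $S^m_j$. We obtain $M$ by gluing $Y$ to $M_0$ along the map $s\colon S^m_1\to M_0$ of Lemma~\ref{lem:model}. All gluings use simplicial approximations and mapping cylinders, so $M$ is a simplicial complex.

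The Mayer--Vietoris sequence gives $H^k(M;\F)=H^k(M_0;\F)=\F$. Let $c=1$ be the generator. Since $H^k(Y;\F)=0$, the bundle $P$ is trivial over $Y$. Since $\pi_m(K)=0$, we can choose the trivialization to agree on $S^m_1$ with the one in Lemma~\ref{lem:model}. Thus:
\begin{quote}
$c$ is removable if and only if there is a map $h\colon Y\to J$ such that $h_*\iota_1$ is one of the classes listed in Lemma~\ref{lem:model}.
\end{quote}
We write $\xi_j=h_*\iota_j$. For $k\ge2$ let $\iota\in\pi_m(J)=\F$ be the element $1$, so the condition is $\xi_1=\iota$.

In cases (b), (c) and (d), let $Y$ be the wedge of spheres with one $2m$-cell for each $\nu$, attached along the sum of Whitehead products $\sum q^\nu_{ij}[\iota_i,\iota_j]$. Classes $\xi_j$ come from a map on $Y$ exactly when
\begin{equation}\label{eq:whitehead}
\sum_{i\le j}q^\nu_{ij}[\xi_i,\xi_j]=0\quad\text{for every }\nu.
\end{equation}

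For $k\ge2$ we use two classical facts \cite{Wh,Ne}. By the Bott--Samelson theorem, the homology of the loop space $\Omega J$ with coefficients in $\F$ is the tensor algebra on $\widetilde H_*(\Sigma^{n-1}K;\F)$. Also, the adjoint of a Whitehead product is, up to sign, the commutator of the adjoints, and on primitive homology classes it induces the graded commutator. Let $\alpha\in H_{m-1}(\Omega J;\F)$ be the class of the adjoint of $\iota$.

\emph{Case} (b). The reduced homology groups of $J$ are rational vector spaces, and hence so are its homotopy groups. Writing $\xi_j=z_j\iota$ turns \eqref{eq:whitehead} into $Q_\nu(z)[\iota,\iota]=0$. The class $\alpha$ has odd degree, so the adjoint of $[\iota,\iota]$ has homology class $\pm2\alpha^2\ne0$. Hence \eqref{eq:whitehead} is equivalent to \eqref{eq:system}.

\emph{Cases} (c) \emph{and} (d). Put $p=0$ in case (c), so that congruence modulo $p$ means equality. After clearing denominators, a solution in $R$ with $z_1=1$ exists exactly when an integer solution with $z_1\equiv1\pmod p$ exists.

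Given such an integer solution, put $\xi_j=z_j(\tau_1-1)$. Then \eqref{eq:whitehead} holds by bilinearity. Moreover $\xi_1=(\tau_1-1)\eta$, where $\eta=1$ in case (c), and
\[
\eta=z_1-\frac{z_1-1}{p}\sum_{\gamma\in\F_p}\tau_\gamma
\]
in case (d). In both cases $\eta$ has augmentation $1$, so $c$ is removable.

Conversely, suppose that $h$ exists. Define an additive map $\ell\colon\Z[\F]\to\Z$ by letting $\ell(\tau_\gamma)$ be $\lfloor\gamma\rfloor$ in case (c), and the least nonnegative residue of $\gamma$ in case (d). Then $\ell(\tau_{\gamma+1}-\tau_\gamma)\equiv1\pmod p$ for every $\gamma$. Since $\eta$ has augmentation $1$, we get $\ell(\xi_1)\equiv1\pmod p$. The space $J$ is homotopy equivalent to a wedge of $n$-spheres, so the restriction of $\ell$ to $\pi_n(J)$ is induced by a map $J\to S^n$. For even $n$, the Whitehead square of the identity of $S^n$ has infinite order. Applying the map to \eqref{eq:whitehead} shows that $z_j=\ell(\xi_j)$ solves \eqref{eq:system}.

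\emph{Case} (a). Here $m\ge3$. To include $p=2$ and odd $m$, we replace spheres by Moore spaces. Let $L=S^{m-1}\cup_pe^m$, which is a suspension. Take a wedge of $b$ copies of $\Sigma L$, with inclusions $\mu_j$ and bottom spheres $S^m_j$. The generalized Whitehead product $[\iota_i,\mu_j]$ is a map from $\Sigma(S^{m-1}\wedge L)$ to this wedge. It is natural, and it is bilinear because $S^{m-1}$ and $L$ are suspensions \cite{Ar}. Form $Y$ by attaching a cone along $\sum q^\nu_{ij}[\iota_i,\mu_j]$ for each $\nu$.

Since $p\iota=0$, the class $\iota$ extends to a map $\mu\colon\Sigma L\to J$. Given a solution modulo $p$, lift it to integers $z_j$ and map the $j$-th copy of $\Sigma L$ by $z_j\mu$. The $\nu$-th attaching map goes to $Q_\nu(z)[\iota,\mu]$. This is a multiple of $p[\iota,\mu]=[p\iota,\mu]=0$, so the map extends over $Y$.

Conversely, suppose that $h$ exists, and write $\xi_j=z_j\iota$ with $z_j\in\F_p$. We have $H_k(K;\Z)=0$ and $2m-2>m$. Hence $H_m(\Omega J;\F_p)$ is spanned by a single generator $\alpha'$ of the tensor algebra, whose Bockstein is $\alpha$. By naturality of the Bockstein, the adjoint of $h\mu_j$ sends the two generators of $\widetilde H_*(L;\F_p)$ to $z_j\alpha$ and $z_j\alpha'$. The composite of $h$ with the $\nu$-th attaching map is null-homotopic, and its adjoint sends the top class of $S^{m-1}\wedge L$ to
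\[
\pm Q_\nu(z)(\alpha\alpha'-\alpha'\alpha).
\]
The commutator is nonzero in the tensor algebra. Therefore $Q_\nu(z)=0$ in $\F_p$.
\end{proof}

\subsection{The Reductions}\label{sec:reductions}
We first prove Theorem~\ref{thm:hard}.

\begin{proof}
By introducing new unknowns, any polynomial system with integer coefficients can be written using $z_1=1$ and equations of the forms
\[
z_iz_j=z_lz_1,\qquad (z_i+z_j)z_1=z_lz_1.
\]
Apply Proposition~\ref{prop:encode} and Section~\ref{sec:collar}. If the system is solvable in $R$, then $U_k(f,1)=0$ and $\rho_1(f)=0$. Otherwise $U_k(f,1)=\F$ and $\rho_1(f)=1$. So it is enough to know that solvability in $R$ is hard.

Solvability of quadratic systems over $\F_p$ is NP-hard, since they encode Boolean circuits. Each equation above involves at most four unknowns and has bounded coefficients. Thus $X$ is assembled from copies of finitely many fixed pieces, and the reduction takes polynomial time. With Lemma~\ref{lem:NP} this proves (1).

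Statement (2) follows from case (c) and the undecidability of Hilbert's tenth problem over $\Z$ \cite{Ma}.

The second part of (3) is case (b). For the first part, we reduce solvability in $\Q$ to solvability in $\Z_{(p)}$ and use case (d). Write each rational unknown as $u/v$, clear denominators, and add an equation $vw=1+w_1^2+\dots+w_4^2$ in new unknowns. This equation forces $v\ne0$. It is solvable for every nonzero $v\in\Z_{(p)}$ by the four squares theorem, because some integer multiple of $v$ is a positive integer.
\end{proof}

An inequality in the target makes degree one undecidable over every field. This is the second assertion of Theorem~\ref{thm:main}, which we now prove.

\begin{proof}
Take $n=2$ and the four dimensional complex $X$ and map $f$ of case (d). Let
\[
D=(B\times\setof*)\cup(\partial B\times\setof*\times[0,1]).
\]
This is a disc whose boundary lies in $A_1$. Choose a PL function $f_3\le1$ that equals $1$ exactly on $D$. Consider the map $(f,f_3)\colon X\to\R^3$, the radius $r=1$ and the target
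\[
T=(\setof{(0,0)}\times\R)\cup(\R^2\times[0,\infty)).
\]
Then $X_1=X$. The solution set of a perturbation $(g,g_3)$ contains $g^{-1}(0)\cup D$, with equality for $g_3=f_3-1$. Hence the generator $c$ is removable exactly when it vanishes on $g^{-1}(0)\cup D$ for some $1$-perturbation $g$ of $f$. We show that this happens if and only if \eqref{eq:system} has an integer solution with $z_1=1$. The assertion then follows from \cite{Ma}.

Given such a solution, take $\psi(y)=[y,0]$ and $\xi_j=z_j(\tau_1-1)$. As above, we obtain a section over $M$. Extend it over the collar by the projection to $\partial B$. Its first coordinate $e$ vanishes at exactly one point of $D$. By the proof of Lemma~\ref{lem:section}, a multiple of $e$ is a perturbation and $c$ vanishes on $e^{-1}(0)$. Attaching a disc at one point does not change cohomology, so $c$ vanishes on $e^{-1}(0)\cup D$.

Conversely, if $c$ vanishes on $g^{-1}(0)\cup D$, we can choose $W\supseteq D$ in the proof of Lemma~\ref{lem:section}. Since $D$ is connected, the resulting section maps $D$ into a single copy of $B$ in $J$. So $\eta=\tau_\gamma$ for some $\gamma$, and $\xi_1=\tau_{\gamma+1}-\tau_\gamma$. Let $\ell$ be the coefficient of $\tau_{\gamma+1}$. As in case (d), the integers $z_j=\ell(\xi_j)$ solve \eqref{eq:system}, and now $z_1=1$.
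\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application}\label{sec:application}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Error Estimates}
Now let $f$ be any continuous map. For $r>0$ there is a polyhedron between $Z(f)$ and $X_r$, so $\beta_k(f,r)$ is finite. For large $r$, a constant map with value outside $T$ is a perturbation, so $\beta_k(f,r)=0$.

\begin{lemma}\label{lem:stable}
The function $r\mapsto\beta_k(f,r)$ is non-increasing, and
\[
d_B(\rd_k(f),\rd_k(f'))\le\|f-f'\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $\delta\ge\|f-f'\|_\infty$. An $r$-perturbation $g$ of $f$ is an $(r+\delta)$-perturbation of $f'$. The set $X_r$ is contained in the set $X'_{r+\delta}$ defined by $f'$. So the map $H_k(Z(g))\to H_k(X'_{r+\delta})$ factors through $j_g$, and $\beta_k(f',r+\delta)\le\beta_k(f,r)$. Taking $f'=f$ gives monotonicity. In general we get $\rho_i(f')\le\rho_i(f)+\delta$, and the roles of $f$ and $f'$ can be exchanged.
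\end{proof}

We can now prove Corollary~\ref{cor:approx}.

\begin{proof}
Compute a PL map $f'$ with $\|f-f'\|_\infty\le\varepsilon/2$. As in \cite{JK}, we sample finitely many thresholds. Use Theorem~\ref{thm:main} to compute $\beta_k(f',j\varepsilon/2)$ for $j=1,2,\dots$, and stop at the first zero. Let $\rho'_i$ be the largest of these radii at which the value is at least $i$, or $0$ if there is none. By monotonicity, $\rho'_i\le\rho_i(f')\le\rho'_i+\varepsilon/2$. Lemma~\ref{lem:stable} gives $|\rho_i(f)-\rho'_i|\le\varepsilon$.
\end{proof}

The same inclusions control the groups of Remark~\ref{rem:two}, which contain the well groups as the case $s=r$. If $\|f-f'\|_\infty\le\varepsilon$ and $2\varepsilon\le r\le s$, they induce maps
\begin{equation}\label{eq:interleave}
U_k(f;r,s)\to U_k(f';r-\varepsilon,s+\varepsilon)\to U_k(f;r-2\varepsilon,s+2\varepsilon),
\end{equation}
and likewise with $f$ and $f'$ exchanged. So the two families are $\varepsilon$-interleaved. If $f'$ is PL, $\F$ is finite and $k\ge2$, the middle group is computable for rational parameters.

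\subsection{A Well Group That Grows}\label{sec:example}
We close with the example mentioned in the introduction. Let $n=2$, $k=1$ and $T=\setof0$, and let $\F$ be $\F_p$ or $\Q$. In Section~\ref{sec:collar} take $\Gamma$ to be a wedge of two circles $\gamma_1$ and $\gamma_2$. Let $s\in\pi_2(M_0)$ be the sphere of Lemma~\ref{lem:model} that belongs to $\gamma_1$. Form $M$ by attaching a $3$-cell along $s-\gamma_2\cdot s$, where the dot is the action of the fundamental group. Then $H^1(M;\F)=\F^2$.

Fix a class $(c_1,c_2)$. A section over $M_0$ is an equivariant map from the corresponding cover to $J$, and it induces an equivariant map on $\pi_2$. By Lemma~\ref{lem:model} it sends the attaching map of the $3$-cell to
\[
(1-\tau_{c_2})(\tau_{c_1}-1)\eta,
\]
where $\eta$ has augmentation $1$. This element is zero if $c_1c_2=0$. Otherwise it is nonzero. For $\F=\Q$ this holds because $\Z[\Q]$ has no zero divisors. For $\F=\F_p$, send $\tau_1$ to a primitive $p$-th root of unity $\omega$, and note that the image of $\eta$ is congruent to $1$ modulo the proper ideal $(\omega-1)$ of $\Z[\omega]$.

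Thus the removable classes are exactly the two coordinate axes. They span $H^1(M;\F)$, so $U_1(f,r)=0$ for $0<r\le1$.

Now pick $y_0\in\partial B$ and attach a disc to $X$ along the loop $\gamma_1\gamma_2^{-1}$ in $\setof{y_0}\times\Gamma\times\setof{1/2}$. The map $f$ is constant on this loop, and we extend it by the same constant. For $r<1/2$ the set $X_r$ is unchanged. For $1/2\le r\le1$ the group $H^1(X_r;\F)$ is generated by the class $(1,1)$. This class is not removable, because its restriction to the original complex is not. On the new three dimensional complex we therefore have
\[
\dim U_1(f,r)=
\begin{cases}
0 & \text{if }0<r<1/2,\\
1 & \text{if }1/2\le r\le1.
\end{cases}
\]
The robust Betti number $\beta_1(f,r)$ equals $1$ on the whole interval $(0,1]$.

\begin{thebibliography}{99}

\bibitem{Ar} M. Arkowitz, \emph{The generalized Whitehead product}, Pacific J. Math. \textbf{12} (1962), 7--23.

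\bibitem{BEMP} P. Bendich, H. Edelsbrunner, D. Morozov, and A. Patel, \emph{Homology and robustness of level and interlevel sets}, Homology Homotopy Appl. \textbf{15} (2013), 51--72.

\bibitem{Br} E. H. Brown, Jr., \emph{Finite computability of Postnikov complexes}, Ann. of Math. (2) \textbf{65} (1957), 1--20.

\bibitem{CKMVW} M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, L. Vok\v r\'inek, and U. Wagner, \emph{Extendability of continuous maps is undecidable}, Discrete Comput. Geom. \textbf{51} (2014), 24--66.

\bibitem{CKV} M. \v Cadek, M. Kr\v c\'al, and L. Vok\v r\'inek, \emph{Algorithmic solvability of the lifting-extension problem}, Discrete Comput. Geom. \textbf{57} (2017), 915--965.

\bibitem{CPS} F. Chazal, A. Patel, and P. Skraba, \emph{Computing well diagrams for vector fields on $\R^n$}, Appl. Math. Lett. \textbf{25} (2012), 1725--1728.

\bibitem{DW} P. D{\l}otko and T. Wanner, \emph{Rigorous cubical approximation and persistent homology of continuous functions}, Comput. Math. Appl. \textbf{75} (2018), 1648--1666.

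\bibitem{EMP} H. Edelsbrunner, D. Morozov, and A. Patel, \emph{Quantifying transversality by measuring the robustness of intersections}, Found. Comput. Math. \textbf{11} (2011), 345--361.

\bibitem{FV} M. Filakovsk\'y and L. Vok\v r\'inek, \emph{Are two given maps homotopic? An algorithmic viewpoint}, Found. Comput. Math. \textbf{20} (2020), 311--330.

\bibitem{FK1} P. Franek and M. Kr\v c\'al, \emph{Robust satisfiability of systems of equations}, J. ACM \textbf{62} (2015), no. 4.

\bibitem{FK2} P. Franek and M. Kr\v c\'al, \emph{On computability and triviality of well groups}, Discrete Comput. Geom. \textbf{56} (2016), 126--164.

\bibitem{FK3} P. Franek and M. Kr\v c\'al, \emph{Persistence of zero sets}, Homology Homotopy Appl. \textbf{19} (2017), 313--342.

\bibitem{JK} J. Jaquette and M. Kram\'ar, \emph{On $\varepsilon$ approximations of persistence diagrams}, Math. Comp. \textbf{86} (2017), 1887--1912.

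\bibitem{Ma} Yu. V. Matiyasevich, \emph{Enumerable sets are Diophantine}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem{May} J. P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{Ne} J. Neisendorfer, \emph{Algebraic methods in unstable homotopy theory}, Cambridge University Press, 2010.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Sch} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Se} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. (2) \textbf{58} (1953), 258--294.

\bibitem{Wh} G. W. Whitehead, \emph{Elements of homotopy theory}, Springer, 1978.

\end{thebibliography}

\end{document}
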